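\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\iv}{\mathcal{I}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\0}{\hat{0}}
\newcommand{\1}{\hat{1}}
\newcommand{\block}{\mathbf{B}}

\begin{document}

\title[Shortest paths and flags]{Shortest paths and the linear
inequalities for flags in graded posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera and Hetyei determined all linear inequalities satisfied by the
flag $f$-vectors of graded posets. We give a self-contained proof of
their theorem in about a page. The lexicographic analysis of maximal
chains used in earlier treatments is replaced by the fact that a segment
of a shortest path is a shortest path.
\end{abstract}

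\maketitle

\section*{Introduction}

The flag $f$-vector of a graded poset records the number $f_S$ of chains
with each prescribed set $S$ of ranks. These numbers satisfy many linear
inequalities. Some, such as $f_{13}-f_1+f_2-f_3\geq 0$ in rank $4$, are
not at all evident. Billera and Hetyei \cite{BH} found all of them, by
showing that a linear form is nonnegative on graded posets exactly when
it passes one test for each system of intervals of ranks.

To show that the tests suffice, they attach an interval system to every
maximal chain, in such a way that $f_S$ counts the maximal chains whose
intervals all meet $S$. They number the elements of each rank, extend
chains recursively by taking the first available atom, and determine how
far up each step of a maximal chain remains the first choice. This method
is developed further in \cite{BH2} and adapted to thick posets in
\cite{BaH2}. Its most concise form known to us is that of Babson and
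Hersh \cite[Section 2]{BabH}, who list the maximal chains
lexicographically and describe how each one meets the union of its
predecessors.

In this note we reach the same counting formula without the first-atom
rule and without listing the maximal chains. We fill each gap of a chain
with a shortest path in the Hasse diagram. The interval system of a
maximal chain then simply records which of its segments are not shortest
paths, and the only fact needed is Bellman's principle of optimality
\cite{Be}. Two earlier ideas are close to this one. Hersh and Welker
\cite{HW} obtain interval systems from monomial term orders on the chains
of semigroup posets, and the faces of a simple polytope are classically
counted by their optimal vertices (see \cite{Ka}).

To show that the tests are necessary we use the posets of \cite{BH}.
Bayer and Hetyei \cite{BaH1} observed that these can be built one
interval at a time. We write their construction as a Segre product
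\cite{BW}, which makes the chain count immediate.

Section \ref{S_main} contains the whole proof and uses none of the cited
results. In Section \ref{S_facets} we recover the description of the
facets of the cone of inequalities.

\section{Preliminaries}

\subsection{Graded posets}
A finite poset $P$ with minimum $\0$ and maximum $\1$ is \emph{graded} if
it has a rank function that vanishes at $\0$ and increases by one along
each cover relation. Throughout, our posets have rank $\rank(\1)=n+1$.
For $S\subseteq[1,n]=\{1,\dots,n\}$, an \emph{$S$-chain} is a chain whose
set of ranks is $S\cup\{0,n+1\}$, and $f_S(P)$ is the number of
$S$-chains. A \emph{path} from $x$ to $y$ is a saturated chain with least
element $x$ and greatest element $y$.

\subsection{Blockers of interval systems}
An \emph{interval system} is a possibly empty family $\iv$ of intervals
$[i,j]$ with $1\leq i\leq j\leq n$. A set $S\subseteq[1,n]$ \emph{blocks}
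$\iv$ if it meets every member of $\iv$. We write $\block(\iv)$ for the
family of these sets. (The empty interval is also allowed in \cite{BH}.
It contributes only the condition $0\geq0$ below.)

\section{The Main Theorem}\label{S_main}

\begin{theorem}[Billera and Hetyei]\label{T_main}
Let $a_S$, for $S\subseteq[1,n]$, be real numbers. Then
$\sum_S a_Sf_S(P)\geq0$ for all graded posets $P$ of rank $n+1$ if and
only if
\begin{equation}\label{E_main}
\sum_{S\in\block(\iv)}a_S\geq0\qquad\text{for every interval system }\iv.
\end{equation}
\end{theorem}

We begin with necessity.

\begin{proposition}\label{P_product}
For every interval system $\iv$ and integer $N\geq1$ there is a graded
poset $P$ of rank $n+1$ with
$f_S(P)=N^{|\{I\in\iv\,:\,I\cap S\neq\emptyset\}|}$ for all $S$.
\end{proposition}

\begin{proof}
For $I\in\iv$, form $T_I$ from a chain of rank $n+1$ by replacing the
part with ranks in $I$ by $N$ mutually incomparable copies of it. Then
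$f_S(T_I)$ is $N$ if $S$ meets $I$, and $1$ otherwise.

The Segre product $Q\circ R$ consists of the pairs $(x,y)\in Q\times R$
with $\rank(x)=\rank(y)$, ordered componentwise. It is graded, since
paths in $Q$ and $R$ between the same two ranks pair up to form a path in
$Q\circ R$. An $S$-chain of $Q\circ R$ is a pair of $S$-chains, so
$f_S(Q\circ R)=f_S(Q)f_S(R)$. Now start with a chain and multiply it by
$T_I$ for each $I\in\iv$.
\end{proof}

On these posets $\sum_S a_Sf_S$ is a polynomial in $N$ of degree at most
$|\iv|$, and the coefficient of $N^{|\iv|}$ is
$\sum_{S\in\block(\iv)}a_S$. If the polynomial is nonnegative for all
$N\geq1$, so is this coefficient. Hence (\ref{E_main}) is necessary.

We turn to sufficiency.

\begin{proposition}\label{P_paths}
To the maximal chains $C$ of any graded poset $P$ of rank $n+1$ one can
assign interval systems $\iv_C$ so that
\[
f_S(P)=|\{C: S\text{ blocks }\iv_C\}|\qquad\text{for all }S\subseteq[1,n].
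\]
\end{proposition}

\begin{proof}
Give the elements of $P$ distinct powers of $2$ as weights. For $x<y$
there is then a unique path from $x$ to $y$ of least total weight; call
it a \emph{geodesic}. A segment of a geodesic is a geodesic, for
otherwise we could replace the segment by a lighter one. Write $C[s,t]$
for the segment of $C$ from rank $s$ to rank $t$, and put
\[
\iv_C=\{[s+1,t-1] : C[s,t]\text{ is not a geodesic}\}.
\]
These intervals are nonempty, because a single cover is a geodesic.

A set $S$ fails to block $\iv_C$ exactly when some non-geodesic segment
of $C$ lies weakly between two consecutive ranks of $S\cup\{0,n+1\}$. As
segments of geodesics are geodesics, it follows that $S$ blocks $\iv_C$
if and only if $C[s,t]$ is a geodesic for all consecutive $s<t$ in
$S\cup\{0,n+1\}$. Every $S$-chain lies in exactly one such $C$, obtained
by joining its consecutive elements by geodesics, and every $C$ contains
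exactly one $S$-chain.
\end{proof}

Therefore
\[
\sum_S a_Sf_S(P)=\sum_C\ \sum_{S\in\block(\iv_C)}a_S,
\]
which is nonnegative under (\ref{E_main}). This proves
Theorem \ref{T_main}.\qed

\begin{example}\label{Ex_small}
Let $P$ have rank $3$, with atoms $u,v$, coatoms $x,y$, and relations
$u<y$, $v<x$, $v<y$. Give $u,v,x,y$ the weights $1,2,4,8$. The maximal
chains through $\{v,x\}$, $\{u,y\}$ and $\{v,y\}$ receive the systems
$\emptyset$, $\{[1,2]\}$ and $\{[1,1],[2,2],[1,2]\}$, respectively.
Accordingly,
\[
(f_\emptyset,f_1,f_2,f_{12})=(1,1,1,1)+(0,1,1,1)+(0,0,0,1)=(1,2,2,3).
\]
\end{example}

\begin{remark}
If elements of lower rank are always made heavier, then two paths with
the same ends are compared at the lowest rank where they differ. The
geodesics are then the first-atom chains of \cite{BH}. In general they
obey no first-atom rule. In Example \ref{Ex_small} the geodesic from $\0$
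to $\1$ passes through $v$, and $v<y$, yet the geodesic from $\0$ to $y$
passes through $u$.
\end{remark}

\section{The Facets of the Cone of Inequalities}\label{S_facets}

Let $K_{n+1}$ be the cone of all vectors $(a_S)$ satisfying
(\ref{E_main}), and let $b_\iv$ be the indicator vector of $\block(\iv)$.
For completeness we deduce the geometric form of the theorem, essentially
as in \cite[Section 3]{BH}.

\begin{corollary}
The closed convex cone generated by the flag $f$-vectors of graded posets
of rank $n+1$ is generated by the vectors $b_\iv$. Its extreme rays, and
hence the facets of $K_{n+1}$, correspond bijectively to the antichains
of intervals in $[1,n]$. Their number is the Catalan number
$\frac{1}{n+2}\binom{2n+2}{n+1}$.
\end{corollary}

\begin{proof}
By Proposition \ref{P_paths} every flag $f$-vector is a sum of vectors
$b_\iv$. By Proposition \ref{P_product} every $b_\iv$ is a limit of
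rescaled flag $f$-vectors. Finitely generated cones are closed, so the
first assertion follows.

The $b_\iv$ are vertices of the unit cube, and all have coordinate $1$ at
$S=[1,n]$. Hence none is a nonnegative combination of those different
from it. The vector $b_\iv$ depends only on the antichain of minimal
members of $\iv$. It also determines them, since they are the minimal
sets whose complements do not block $\iv$. This gives the bijection.

An antichain is a list of intervals $[i_1,j_1],\dots,[i_k,j_k]$ in which
both endpoints strictly increase. Consider the lattice paths from $(0,0)$
to $(n+1,n+1)$ that take unit north and east steps and never go below the
diagonal. Exactly one of them has $(i_1,j_1),\dots,(i_k,j_k)$ as its list
of turns from east to north, and every such path arises in this way.
These paths are counted by the stated Catalan number.
\end{proof}

\begin{thebibliography}{9}

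\bibitem{BabH} E. Babson and P. Hersh, Discrete Morse functions from
lexicographic orders, \emph{Trans. Amer. Math. Soc.} \textbf{357} (2005),
509--534; arXiv:math/0311265.

\bibitem{BaH1} M. M. Bayer and G. Hetyei, Flag vectors of Eulerian
partially ordered sets, \emph{European J. Combin.} \textbf{22} (2001),
5--26; arXiv:math/9907144.

\bibitem{BaH2} M. M. Bayer and G. Hetyei, Generalizations of Eulerian
partially ordered sets, flag numbers, and the M\"obius function,
\emph{Discrete Math.} \textbf{256} (2002), 577--593; arXiv:math/0101075.

\bibitem{Be} R. Bellman, On a routing problem, \emph{Quart. Appl. Math.}
\textbf{16} (1958), 87--90.

\bibitem{BH} L. J. Billera and G. Hetyei, Linear inequalities for flags
in graded posets, arXiv:math/9706220; published in \emph{J. Combin.
Theory Ser. A} \textbf{89} (2000), 77--104.

\bibitem{BH2} L. J. Billera and G. Hetyei, Decompositions of partially
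ordered sets, \emph{Order} \textbf{17} (2000), 141--166.

\bibitem{BW} A. Bj\"orner and V. Welker, Segre and Rees products of
posets, with ring-theoretic applications, \emph{J. Pure Appl. Algebra}
\textbf{198} (2005), 43--55; arXiv:math/0312516.

\bibitem{HW} P. Hersh and V. Welker, Gr\"obner basis degree bounds on
$\mathrm{Tor}^{k[\Lambda]}_\bullet(k,k)_\bullet$ and discrete Morse
theory for posets, arXiv:math/0312505.

\bibitem{Ka} G. Kalai, A simple way to tell a simple polytope from its
graph, \emph{J. Combin. Theory Ser. A} \textbf{49} (1988), 381--383.

\end{thebibliography}

\end{document}
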